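# Exact Equilibria of Colonel Blotto Games with Favoritism: Pre-allocations and General Winner-Determination Rules

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Colonel Blotto game with favoritism, a player may hold pre-allocated or more effective resources on each battlefield. Vu and Loiseau (2021) proved that this game has optimal univariate distributions when the winner-determination rule is affine, and derived an approximate equilibrium from them. We strengthen their theorem in two ways. First, such distributions exist for all continuous, increasing and unbounded rules, and they are the unique equilibrium marginals of the General Lotto relaxation. Second, for affine rules they are the marginals of an *exact* equilibrium whenever the expected value of the battlefields contested by both players is at least four times the largest battlefield value. No homogeneity is needed, and a similar criterion holds for polynomial rules. The proof rests on a new condition for joint mixability that allows gaps in the supports. In every instance, we also obtain an approximate equilibrium whose error is at most twice the largest battlefield value, which is optimal up to a constant factor. Finally, for affine rules, we compute the distributions in time logarithmic in the inverse accuracy.

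## 1 Introduction

In the *Colonel Blotto game* (Borel, 1921), two players simultaneously spread fixed budgets over $n$ battlefields, and each battlefield goes to the player who sends more to it. The game is a standard model of security, electoral and advertising contests, where the two sides seldom start on equal terms. Vu and Loiseau (2021) therefore introduced the *Colonel Blotto game with favoritism*, in which Player A wins battlefield $i$ if $x_i^A>q_ix_i^B-p_i$. The parameter $p_i$ models pre-allocations and $q_i$ models the effectiveness of resources.

Their main theorem provides *optimal univariate distributions* (OUDs). These are distributions, one per player and battlefield, that are mutually optimal and meet the budgets in expectation. Two questions remained.

*First*, OUDs give an equilibrium only if they can be coupled so that every draw meets the budget. Vu and Loiseau indicate such couplings when the battlefields fall into large groups with identical marginals. Otherwise they obtain an approximate equilibrium with error $\tilde O(n^{-1/2})W$, where $W$ is the total value. Pre-allocations are the obstacle. A player who faces one either stays out or pays for it in full, so her marginal has an atom at zero, then a gap, then a uniform part. The coupling results used for the classical game do not cover such distributions.

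*Second*, their existence proof is tailored to affine rules, and they ask whether it extends to polynomial ones.

We address both questions. Write $w_{\max}$ for the largest battlefield value. Our contributions are as follows.

1. We prove that OUDs exist for all continuous, increasing and unbounded rules, and that they are the unique equilibrium marginals of the General Lotto relaxation (Theorem 1).
2. We turn the OUDs into an exact equilibrium when $\Gamma\ge4w_{\max}$ and the rules are affine (Theorem 2). Here $\Gamma$ is the expected value of the battlefields that both players contest. When $\Gamma\ge 6w_{\max}$, we give an explicit linear-time sampler. We also treat polynomial rules. To our knowledge, these are the first exact equilibria for many heterogeneous battlefields with pre-allocations.
3. We construct a $2w_{\max}$-equilibrium of every instance (Theorem 4). For values bounded away from zero and infinity, this lowers the error from $\tilde O(n^{-1/2})W$ to $O(n^{-1})W$. This order is optimal.
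4. For affine rules, we compute the parameters of the OUDs to accuracy $\delta$ in time $\tilde O(n)\log(1/\delta)$, instead of $\tilde O(n/\delta)$ (Proposition 3).

**Related Work.** Without favoritism, equilibria in special cases go back to Gross and Wagner (1950) and Roberson (2006). Kovenock and Roberson (2021) solved the General Lotto relaxation. Perchet, Rigollet and Le Gouic (2022) used the theory of joint mixability (Wang and Wang, 2016) to decide exactly when its marginals can be coupled. In our notation, their condition is $\Gamma\ge2w_{\max}$. Bichler and Ghosh (2026a) gave an exact linear-time sampler under that condition, and an FPTAS for all instances of the classical game.

These two works are the closest to ours. Their couplings apply to an atom at zero mixed with a uniform distribution *starting at zero*. They cover asymmetric effectiveness, but not pre-allocations. We show that pre-allocations change the problem: the threshold $2w_{\max}$ no longer suffices, and deciding whether a coupling exists becomes NP-hard. An equilibrium may even fail to exist, since the game without a value of Sion and Wolfe (1957) is a two-battlefield instance with one pre-allocation.

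Later work on pre-allocations, such as Paarporn et al. (2023), mostly concerns the General Lotto relaxation. In probability theory, Puccetti, Wang and Wang (2013) showed that sufficiently many copies of a density bounded below on its whole interval are mixable. Our Theorem 3 allows different distributions, atoms and gaps. Other borrowed tools are credited where they are used.

**Notation.** We write $P\in\{A,B\}$ for a player and $-P$ for her opponent. We set $z^+=\max\{z,0\}$ and $z^-=\max\{-z,0\}$. The point mass at $z$ is $\delta_z$. Running times charge one unit for each arithmetic operation, comparison, square root, floor, sine and uniform random draw on real numbers.

**Outline of the Paper.** Section 2 defines the games and Section 3 treats a single battlefield. Section 4 constructs the OUDs. Section 5 derives exact and approximate equilibria, and Section 6 deals with computation. The proofs are in the appendices.

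## 2 Games Formulations

Player $P$ has a budget $X^P>0$. Battlefield $i\in\{1,\dots,n\}$ has a value $w_i>0$, and $W=\sum_iw_i$. Its *rule* is a pair of continuous, strictly increasing, unbounded functions $f_i^A,f_i^B:[0,\infty)\to\mathbb R$. An allocation $x$ by Player $P$ has *score* $f_i^P(x)$, and the higher score wins $w_i$. Player A wins a tie with probability $\alpha\in[0,1]$. Payoffs are summed over the battlefields.

**Definition 1.** In the *Colonel Blotto game with favoritism* (F-CB), a strategy of Player $P$ is a random vector $\boldsymbol x\in\mathbb R^n_{\ge0}$ with $\sum_ix_i\le X^P$ almost surely. In the *General Lotto game with favoritism* (F-GL), the constraint is only $\mathbb E\sum_ix_i\le X^P$.

Both games are constant-sum, and payoffs depend only on the marginals. A profile is an *$\varepsilon$-equilibrium* if no player can gain more than $\varepsilon$ by deviating. Every F-CB strategy is an F-GL strategy. Hence equilibrium marginals of F-GL are OUDs in the sense of Vu and Loiseau (2021).

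Subtracting a common constant from both scores, we assume $\max_Pf_i^P(0)=0$. For $s\ge0$, let $c_i^P(s)$ be the allocation that has score $s$. Let $a_i^P=c_i^P(0)$ be the cost of matching the opponent's pre-allocation, so that $\min_Pa_i^P=0$.

The *affine* rules of Vu and Loiseau have $p_i\in\mathbb R$, $q_i>0$ and
$$c_i^A(s)=p_i^-+s,\qquad c_i^B(s)=(p_i^++s)/q_i .$$
We impose no relation between the budgets and the rules.

## 3 Equilibria of All-pay Auctions with General Favoritism

Fix $\kappa=(\kappa^A,\kappa^B)\in\mathbb R^2_{>0}$, and suppose that Player $P$ pays $1/\kappa^P$ per unit of resource instead of facing a budget. Each battlefield then becomes an all-pay auction.

**Definition 2.** For each battlefield $i$, set
$$T_i=\Big(\min_Pf_i^P(w_i\kappa^P)\Big)^+,\qquad \ell_i^P=c_i^P(T_i)-a_i^P,\qquad \pi_i^P=\frac{\ell_i^{-P}}{w_i\kappa^{-P}} .$$
Under the distribution $F_i^P$, Player $P$ allocates $0$ with probability $1-\pi_i^P$. Otherwise she *enters*: she draws a score $s\in(0,T_i]$ with distribution function $(c_i^{-P}(s)-a_i^{-P})/\ell_i^{-P}$, and allocates $c_i^P(s)$.

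If $T_i=0$, nobody enters. If $T_i>0$, then $c_i^P(T_i)\le w_i\kappa^P$ for both players, with equality for at least one. Thus $\pi_i^P\in[0,1]$, and $F_i^P$ is supported in $[0,w_i\kappa^P]$.

Let $U_i^P(x)$ be the expected gain of Player $P$ from allocating $x$ against $F_i^{-P}$, minus the cost $x/\kappa^P$.

**Proposition 1.** *Let $u_i^P=(w_i-c_i^P(T_i)/\kappa^P)^+$. Then $U_i^P(x)\le u_i^P$ for all $x\ge0$. Equality holds $F_i^P$-almost surely, and it can hold only if $x\in\{0\}\cup[a_i^P,c_i^P(T_i)]$.*

Equilibria of this form are known from the theory of all-pay contests (Siegel, 2009, 2014). Appendix A gives a short verification that covers every tie-breaking rule.

## 4 Optimal Univariate Distributions for General Rules

Let $E^P(\kappa)$ be the expected spending of Player $P$ under Definition 2. We seek $\kappa$ such that
$$E^P(\kappa):=\frac1{\kappa^{-P}}\sum_i\frac1{w_i}\int_0^{T_i}c_i^P\,dc_i^{-P}=X^P\qquad\text{for }P\in\{A,B\}.\tag{1}$$

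**Theorem 1.** *For any values, rules, budgets and tie-breaking parameter:*

*(i) System (1) has exactly one solution $\kappa\in\mathbb R^2_{>0}$.*

*(ii) A profile is an equilibrium of F-GL if and only if its marginals are the distributions $F_i^P$ for this $\kappa$. In particular, these distributions are OUDs of F-CB.*

From now on, $\kappa$ denotes this solution and $v^P$ denotes the equilibrium payoff of Player $P$ in F-GL.

For affine rules, $T_i=(\min\{w_i\kappa^A-p_i^-,\ q_iw_i\kappa^B-p_i^+\})^+$ and
$$F_i^P=(1-\pi_i^P)\,\delta_0+\pi_i^P\,\mathrm{Unif}[a_i^P,a_i^P+\ell_i^P],\qquad \pi_i^A=\frac{T_i}{q_iw_i\kappa^B},\qquad\pi_i^B=\frac{T_i}{w_i\kappa^A}.$$
System (1) then becomes the system of Vu and Loiseau:
$$\kappa^BX^A=\sum_i\frac{T_i^2/2+p_i^-T_i}{q_iw_i},\qquad\kappa^AX^B=\sum_i\frac{T_i^2/2+p_i^+T_i}{q_iw_i}.\tag{2}$$
Theorem 1 thus contains their main theorem, adds uniqueness, and answers their question for increasing polynomial rules. The proof, in Appendix B, replaces their winding-number computation by a fixed-point argument on the prices $1/\kappa^P$.

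## 5 Equilibria Results for the Colonel Blotto Game with Favoritism

### 5.1 Exact Equilibria

Define the *contested value*
$$\Gamma=\sum_iw_i\,\pi_i^A\pi_i^B .$$
It is the expected total value of the battlefields that both players enter, and it is positive by (1).

For nonlinear rules we need one more parameter. Given a level $T>0$ in place of $T_i$, take the allocation of Player $P$ conditional on entering, and rescale its range to $[0,1]$. We call the rule *$\theta$-regular* if, for every $T$ and $P$, the resulting distribution dominates $d$ times Lebesgue measure on some interval $J$, with $d|J|^2\ge\theta$. Affine rules are $1$-regular. Rules given by increasing polynomials of degree at most $m$ are $1/(32m^6)$-regular (Appendix C.3).

**Theorem 2.** *F-CB has an exact Nash equilibrium, with marginals $F_i^P$ and payoffs $v^P$, in each of the following cases:*

*(i) the rules are affine and $\Gamma\ge4w_{\max}$;*

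*(ii) the rules are $\theta$-regular and $\theta\,\Gamma\ge6w_{\max}$.*

*If the rules are affine and $\Gamma\ge6w_{\max}$, then, given $\kappa$, each equilibrium allocation can be sampled exactly in $O(n)$ time.*

Informally, the hard budget constraint costs nothing once the players fight over a few battlefields' worth of value. For affine rules, this can be checked without solving (2).

**Corollary 1.** *For affine rules, let*
$$\Gamma_0=\sum_iw_i\min\Big\{\frac{X^A}{q_iX^B},\frac{q_iX^B}{X^A}\Big\},\qquad\Delta^2=\sum_i\frac{p_i^2}{q_iw_i}.$$
*Then*
$$\frac1{\sqrt\Gamma}\le\frac1{\sqrt{\Gamma_0}}+\frac{3\Delta}{2\sqrt{X^AX^B}} .$$
*In particular, the OUDs are the marginals of an exact equilibrium if $\Gamma_0\ge16w_{\max}$ and $X^AX^B\ge36w_{\max}\Delta^2$.*

For example, suppose that the $w_i$, the $q_i$ and $X^A/X^B$ are bounded away from zero and infinity, and that the $p_i$ are bounded. Then the equilibrium is exact for all large $n$, provided the budgets exceed a constant multiple of $\sqrt n$. All the battlefields may be different.

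### 5.2 Joint Mixability with Gaps

Distributions are *jointly mixable* if they have a coupling whose sum is constant. A total that never exceeds $X^P$ and has mean $X^P$ is constant. Hence the OUDs of Player $P$ are the marginals of an F-CB strategy exactly when they are jointly mixable. Theorem 2 follows from the next result.

**Theorem 3.** *Let $\mu_i=\pi_i\,\mathrm{Unif}(I_i)+(1-\pi_i)\nu_i$ for $i=1,\dots,n$. Here $\pi_i\in[0,1]$, $\nu_i$ is any distribution on $[0,M]$, and $I_i\subseteq[0,M]$ is an interval of length $\ell_i\le\ell$, where $0<\ell\le M$. Put $S=\sum_i\pi_i\ell_i$. Then $\mu_1,\dots,\mu_n$ are jointly mixable in each of the following cases:*

*(i) $S\ge2M+4\ell$;*

*(ii) $S\ge4M$ and every $\nu_i$ is $\delta_0$.*

*In (i), the coefficient $2$ of $M$ cannot be lowered, whatever the coefficient of $\ell$.*

The proof randomly rounds the weights $\pi_i$ while preserving both the total mean and $S$. This leaves a family of uniform variables of large total length. The remaining variables are coupled so that their sum has a single jump, and the uniform variables then cancel that jump exactly.

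### 5.3 An Approximate Equilibrium in Every Instance

**Theorem 4.** *In every F-CB game, Player $P$ has a strategy that guarantees at least $v^P-w_{\max}$. These two strategies form a $2w_{\max}$-equilibrium. For affine rules, given $\kappa$, they can be sampled in $O(n)$ time.*

The bound does not depend on the budgets, the rules or the tie-breaking parameter.

### 5.4 Limits of These Results

**Proposition 2.** *The following hold already for affine rules.*

*(i) There is a game with $\Gamma=\frac{25}{12}w_{\max}$ in which the OUDs of Player A are not jointly mixable.*

*(ii) It is NP-hard to decide whether the OUDs of Player A are jointly mixable.*

*(iii) For every $n\ge2$, there is a game with all $w_i=1$ that has no $\varepsilon$-equilibrium for $\varepsilon<1/42$.*

Without favoritism and with $X^A\le X^B$, we have $\Gamma=WX^A/X^B$, and the exact coupling threshold is $2w_{\max}$. Part (i) shows that this threshold fails under pre-allocations. It also shows that the constant in Theorem 2(i) is within a factor of two of the best possible. Part (ii) rules out an efficient exact coupling criterion unless P = NP. Part (iii), which restates the example of Sion and Wolfe (1957), shows that Theorem 4 is optimal up to a constant factor.

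## 6 Efficient Computation of the Optimal Univariate Distributions

**Proposition 3.** *For affine rules, $n\ge2$ and $\delta>0$, both coordinates of $\kappa$ can be computed to within $\delta$ in time $O\big(n\log n\cdot\log(2+\|\kappa\|_\infty/\delta)\big)$.*

The algorithm, given in Appendix D, uses the monotonicity of spending in prices to bisect on each coordinate separately.

For rational data, $\kappa$ can also be found exactly, as a pair of algebraic numbers, in polynomial time. Indeed, the formulas for the $T_i$ change only across $2n$ lines, which cut the quadrant into $O(n^2)$ cells. On each cell, (2) consists of two quadratic equations in two unknowns.

## 7 Concluding Discussion

We showed that OUDs exist under general monotone favoritism, and that they yield an exact equilibrium once the contested value is large enough. In all other cases they yield an approximate equilibrium with an error of optimal order.

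Our condition is sufficient but not necessary. When all $p_i$ vanish, the criterion of Perchet et al. (2022) is exact, and we do not improve on it. With pre-allocations, the best constant in Theorem 2(i) lies between $25/12$ and $4$, and we have not determined it. It also remains open which games below the threshold have an equilibrium at all.

## Appendix A. Supplementary Materials for Section 3

**Proof of Proposition 1.** We drop the index $i$. An allocation $x<a^P$ loses surely, so $U^P(x)=-x/\kappa^P$. An allocation $x>c^P(T)$ gives $U^P(x)\le w-x/\kappa^P<u^P$.

Now let $x=c^P(s)$ with $0\le s\le T$. The opponent's score exceeds $s$ with probability $(c^P(T)-c^P(s))/(w\kappa^P)$. Therefore
$$U^P(x)\le w-c^P(T)/\kappa^P,$$
with equality when a tie has probability zero. This is the case for $s>0$, and then $T>0$ makes the right side equal to $u^P$.

It remains to prove $U^P(0)=u^P$ when $\pi^P<1$. Note that $U^P(0)\ge0$.

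- If $a^{-P}>0$, then $a^P=0$ and the opponent's zero allocation has a negative score. No tie occurs at $s=0$, so $U^P(0)=w-c^P(T)/\kappa^P=u^P$.
- If $a^{-P}=0$, then $\pi^P<1$ means $T<f^{-P}(w\kappa^{-P})$. The definition of $T$ then gives $c^P(T)\ge w\kappa^P$. Hence $u^P=0$, and $U^P(0)=0$. ∎

## Appendix B. Supplementary Materials for Section 4

We prove Theorem 1 in three steps.

*Step 1: Existence.* Put $\lambda^P=1/\kappa^P$. The functions $E^P$ are continuous in $\lambda$, and $E^P\le W/\lambda^P$. Fix $K>W/\min_PX^P$. For $0<\epsilon<K$, consider the map that sends $\lambda$ to the projection of $(\lambda^P+E^P-X^P)_P$ onto $[\epsilon,K]^2$. By Brouwer's theorem, it has a fixed point.

At a fixed point, $E^P>X^P$ would force $\lambda^P=K$, which contradicts the choice of $K$. So $E^P\le X^P$ for both players, with equality unless $\lambda^P=\epsilon$.

Suppose that (1) has no solution. Exchanging the players if necessary, we get a sequence of fixed points with $\lambda^A=\epsilon\to0$.

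We claim that $\lambda^B\to0$ too. Otherwise, along a subsequence, $\lambda^B$ is bounded away from zero and all $T_i$ are bounded. Then $E^B=O(\lambda^A)\to0$ by the formula in (1), whereas $\lambda^B>\epsilon$ requires $E^B=X^B$. This proves the claim.

It follows that $T_1\to\infty$. Along a subsequence, the same player $Q$ satisfies $c_1^Q(T_1)=w_1\kappa^Q$. For each fixed $s\ge 0$, her opponent's score on battlefield 1 exceeds $s$ with probability $1-c_1^Q(s)/c_1^Q(T_1)\to1$. Thus $X^{-Q}\ge\liminf E^{-Q}\ge c_1^{-Q}(s)$ for every $s$. This is impossible because $c_1^{-Q}$ is unbounded.

*Step 2: Equilibrium.* Let $\kappa$ solve (1), and let $F^P$ be any strategy with marginals $F_i^P$. By Proposition 1, an F-GL strategy $\boldsymbol x$ of Player $P$ earns, against $F^{-P}$,
$$\sum_i\mathbb E\,U_i^P(x_i)+\frac1{\kappa^P}\,\mathbb E\sum_ix_i\ \le\ \sum_iu_i^P+\frac{X^P}{\kappa^P}.\tag{B.1}$$
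Equality holds for $F^P$. Hence $(F^A,F^B)$ is an equilibrium.

*Step 3: Uniqueness.* Let $G$ be any equilibrium strategy of Player $P$, with marginals $G_i$, and put $Q=-P$. Equilibria of a constant-sum game are interchangeable, so $(G,F^Q)$ is an equilibrium. Equality in (B.1) shows that $G$ spends $X^P$ in expectation, and that $U_i^P=u_i^P$ holds $G_i$-almost surely. In particular, $G_i$ is supported in $\{0\}\cup[a_i^P,c_i^P(T_i)]$.

Player $Q$'s best-response problem is linear, with one constraint that the zero allocation satisfies strictly. So there is a Lagrange multiplier $\eta\ge0$ such that, for each $i$, $F_i^Q$-almost every $y$ maximizes
$$w_i\,\mathbb P(Q\text{ wins with }y\text{ against }G_i)-\eta y .$$

Suppose that $T_i>0$. The scores of these maximizers are dense in $(0,T_i)$. The winning probability is monotone and $c_i^Q$ is continuous, so $G_i$ induces the measure $\eta\,dc_i^Q(s)/w_i$ on scores in $(0,T_i)$. It has no atom at score $T_i$, since otherwise $Q$ would do strictly better just above $T_i$ than just below. Hence $G_i=\eta\kappa^QF_i^P$ on allocations with positive score. This also holds when $T_i=0$.

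The remaining mass of $G_i$ lies on $\{0,a_i^P\}$. If $a_i^P>0$, then $\pi_i^Q<1$. So $Q$ allocates $0$ with positive probability, and this ties with $a_i^P$. If $G_i$ had an atom at $a_i^P$, a player who does not win this tie surely would gain by a small increase. That contradicts one of the two optimality conditions above. The remaining mass is therefore at $0$.

Comparing expected spending gives $\eta\kappa^Q=1$, so $G_i=F_i^P$. Finally, the marginals determine the $T_i$, and the $T_i$ determine $\kappa$ through (1). ∎

## Appendix C. Supplementary Materials for Section 5

### C.1 Preliminaries on Couplings

A *refinement* of $(\mu_1,\dots,\mu_n)$ is a random tuple of distributions $(\mu_1',\dots,\mu_n')$ such that $\mathbb E\mu_i'=\mu_i$ for each $i$, and the sum of the means is almost surely unchanged. If almost every realization of a refinement is jointly mixable, then so is the original tuple. Indeed, the jointly mixable tuples on a compact interval with a given total mean form a weakly closed convex set. For sampling, one draws the refinement and then the coupling.

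The first lemma is the rounding step of Deville and Tillé (2004). Its case $d=1$ is used for Blotto games by Perchet et al. (2022) and Bichler and Ghosh (2026a).

**Lemma C.1.** *Given $\pi\in[0,1]^n$ and $z_1,\dots,z_n\in\mathbb R^d$, there is a random $\pi'\in[0,1]^n$ with $\mathbb E\pi'=\pi$, with $\sum_i\pi_i'z_i=\sum_i\pi_iz_i$, and with at most $d$ coordinates in $(0,1)$. For fixed $d$, it can be sampled in $O(n)$ time.*

*Proof.* Take any $d+1$ fractional coordinates. Some nonzero direction supported on them preserves $\sum_i\pi_iz_i$. Move forward or backward along it until a coordinate reaches $0$ or $1$, with probabilities that give the move mean zero. Repeat at most $n$ times. ∎

**Lemma C.2.** *Any tuple of distributions on $[0,M]$ has a refinement consisting of point masses and at most one two-point distribution, all on $[0,M]$.*

*Proof.* We first use the two-point splitting from the Skorokhod embedding. Let $\mu$ have mean $b$, and draw $Y\sim\mu$. If $Y=b$, take $\delta_b$. Otherwise draw $Y'$ on the other side of $b$, with law proportional to $|y-b|\,\mu(dy)$. Take the distribution on $\{Y,Y'\}$ that has mean $b$.

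Let $\gamma=\int(y-b)^+\mu(dy)$. The resulting pair $u<b<v$ has measure $(v-u)\mu(du)\mu(dv)/\gamma$. The average of the resulting distributions is therefore
$$\mu(\{b\})\delta_b+\frac1\gamma\iint_{u<b<v}\big[(v-b)\delta_u+(b-u)\delta_v\big]\mu(du)\mu(dv)=\mu .$$
Split each $\mu_i$ in this way, with atoms $u_i\le v_i$. Then apply Lemma C.1, with $d=1$ and $z_i=v_i-u_i$, to the weights of the upper atoms. ∎

A *centered uniform of length $\ell$* is a variable with distribution $\mathrm{Unif}[-\ell/2,\ell/2]$. The next lemma is the disc construction of Gross and Wagner (1950) and Laslier (2002).

**Lemma C.3.** *Suppose that none of $\ell_0,\dots,\ell_k>0$ exceeds half of their sum. Then centered uniforms of these lengths can be coupled to sum to zero. The coupling can be sampled in $O(k)$ time, also conditionally on the first variable.*

*Proof.* Let $j$ be the first index at which the partial sum exceeds half of the total. The sum of the lengths before $j$, the length $\ell_j$, and the sum of the lengths after $j$ satisfy the triangle inequalities. Placing the lengths along such a triangle gives vectors $z_i\in\mathbb R^3$ with $|z_i|=\ell_i/2$ and $\sum_iz_i=0$.

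Let $\omega$ be uniform on the unit sphere. By Archimedes' theorem, $\langle z_i,\omega\rangle$ is a centered uniform of length $\ell_i$, and these variables sum to zero. Given $\langle z_0,\omega\rangle$, the point $\omega$ is uniform on a circle. ∎

We use one published mixability result, and only for the constant $4$.

**Fact (Wang and Wang, 2016).** *Distributions with nondecreasing densities on bounded supports $[l_i,r_i]$, and with means $b_i$, are jointly mixable if and only if $\sum_i(r_i-b_i)\ge\max_i(r_i-l_i)$.*

The next lemma cancels a jump. Auxiliary uniform variables and conditioning on shortened intervals, which appear in its proof, are also used by Bichler and Ghosh (2026a) for marginals without gaps. Two-point sums of two uniform variables are studied by Mao, Wang and Wang (2019).

**Lemma C.4.** *Let $Z$ have mean zero and two atoms at distance $g\ge0$. Consider centered uniforms with lengths $\ell_i\le\ell$ and total length $\Lambda$. They can be coupled with $Z$ so that their sum is $-Z$ in each of the following cases:*

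*(i) $\Lambda\ge\max\{2g+\ell,\,4\ell\}$, in which case the coupling can be sampled in linear time;*

*(ii) $\Lambda\ge2\ell+g$ and $\Lambda>2g$.*

*Proof.* Discard zero lengths. If $Z=0$, apply Lemma C.3. Otherwise write $Z=g(\xi-t)$, where $\xi$ is Bernoulli with parameter $t\in(0,1)$.

(i) Split the variables greedily into two groups whose total lengths differ by at most $\ell$. Each total is at least $\max\{g,3\ell/2\}$. Let $h$ be the smallest multiple of $g$ that exceeds $\ell/2$, so that $h\le\max\{g,\ell\}$. For a group with total $\Lambda'$, we have $h\le\Lambda'$ and $2\ell\le\Lambda'+h$. Thus Lemma C.3 applies to that group together with one extra length $h$.

Draw $V$ uniformly on $[0,h)$. Let $\xi$ be the indicator of the event $(V\bmod g)<tg$, and put
$$V'=V+g(\xi-t).$$
The map $V\mapsto V'$ is a cyclic shift within each block $[jg,(j+1)g)$, so $V'$ is also uniform on $[0,h)$. By Lemma C.3, draw the first group with sum $V-h/2$ and the second with sum $h/2-V'$. Every variable has the required marginal, and the total is $V-V'=-Z$.

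(ii) Negating all variables if necessary, assume $t\le1/2$. Put $r=1-2(1-t)g/\Lambda$, so that $t<r<1$. Write the uniform variables as $\ell_i(Y_i-1/2)$.

- Given $\xi=1$, let each $Y_i$ be uniform on $[0,r]$.
- Given $\xi=0$, let each $Y_i$ have the nondecreasing density $\big(1-\frac tr\mathbf 1_{[0,r]}\big)/(1-t)$ on $[0,1]$.

Each $Y_i$ is then uniform on $[0,1]$. Its two conditional means are $1/2-(1-t)g/\Lambda$ and $1/2+tg/\Lambda$. Hence the sum has conditional mean $-Z$, and it suffices to make it constant in each case.

Given $\xi=1$, Lemma C.3 does so because $\Lambda\ge2\ell$. Given $\xi=0$, the distances from the means to the right endpoints add up to $\Lambda/2-tg\ge\ell$, so the Fact applies. ∎

### C.2 Proof of Theorem 3

*Step 1: Rounding.* Let $b_i$ be the mean of $\mathrm{Unif}(I_i)$ minus the mean of $\nu_i$. Apply Lemma C.1 with $d=2$ and $z_i=(b_i,\ell_i)$. This gives a refinement
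$$\mu_i'=\pi_i'\,\mathrm{Unif}(I_i)+(1-\pi_i')\nu_i$$
with $\sum_i\pi_i'\ell_i=S$ and at most two fractional weights. Let $J=\{i:\pi_i'=1\}$. The distributions indexed by $J$ are uniform, with total length $\Lambda\ge S-2\ell$.

*Step 2: Case (i).* Refine $(\mu_i')_{i\notin J}$ by Lemma C.2. Outside $J$, this leaves point masses and at most one two-point distribution, whose atoms are at distance $g\le M$. Since
$$\Lambda\ge2M+2\ell\ge\max\{2g+\ell,4\ell\},$$
Lemma C.4(i) makes the total constant.

*Step 3: Case (ii).* Scale so that $M=1$. We couple the variables outside $J$ so that their sum $Z$ lies in an interval of length $g<2$, with $\Lambda\ge2+g$. If at most one weight is fractional, then $g=1$ works, because $\Lambda\ge3$.

Suppose that two weights, with indices $j$ and $k$, are fractional. Consider the quantile function $R$ of $(1-\pi)\delta_0+\pi\,\mathrm{Unif}[a,a+l]$, where $a+l\le1$. The function $R(u)-u$ has two affine pieces, with endpoint values
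$$0,\qquad\pi-1,\qquad a+\pi-1,\qquad a+l-1 .$$
Any two of these differ by at most $\max\{1-\pi,1-l\}\le1-\pi l$.

Let $R_j,R_k$ be the quantile functions of $\mu_j',\mu_k'$, and let $u$ be uniform on $[0,1]$. Then $Z=R_j(u)+R_k(1-u)$ lies in an interval of length
$$g=2-\pi_j'\ell_j-\pi_k'\ell_k .$$
Moreover, $\Lambda=S-\pi_j'\ell_j-\pi_k'\ell_k\ge2+g$. Here $g<2$, since fractional indices with $\ell_i=0$ can be treated as follows: if both lengths vanish, then $\Lambda=S\ge4$, and $Z$ lies in an interval of length $1$ because $R_j(u)$ and $R_k(1-u)$ move in opposite directions within $[0,1]$; in that case we take $g=1$.

Split the distribution of $Z$ into two-point distributions with the same mean, as in Lemma C.2. Their atoms are at distance at most $g$, so Lemma C.4(ii) applies to each, with $\ell=1$. Hence $Z$ and the variables in $J$ have a coupling with constant sum. Finally, draw the variables outside $J$ from their conditional distribution given $Z$.

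*Step 4: Optimality of the coefficient.* Take $n$ odd and $\mu_i=\frac12\delta_0+\frac12\mathrm{Unif}[1,1+\ell]$, so that $M=1+\ell$ and $S=n\ell/2$. Write the variables as $\xi_i(b+V_i)$, where $b=1+\ell/2$, $\xi_i\in\{0,1\}$, and $V_i$ is a centered uniform of length $\ell$ given $\xi_i=1$. A constant sum requires
$$\Big|\sum_i\xi_iV_i\Big|=b\,\Big|\sum_i\xi_i-\frac n2\Big|\ge\frac b2 .$$
The left side has expectation at most $n\ell/8=S/4$. So $S\ge2b>2$ is necessary. Fixing $S<2$ and letting $n\to\infty$ gives tuples that are not mixable, with $\ell\to0$ and $M\to1$. ∎

### C.3 Proof of Theorem 2

Fix $P$. All the $F_i^P$ are supported in $[0,M]$, where $M=\kappa^Pw_{\max}$. Definition 2 gives $\ell_i^P=w_i\kappa^P\pi_i^{-P}$, and therefore
$$\sum_i\pi_i^P\ell_i^P=\kappa^P\,\Gamma .$$

In case (i), this says $S\ge4M$, so Theorem 3(ii) applies.

In case (ii), each $F_i^P$ with $T_i>0$ has a uniform component of weight $\pi_i^Pd|J|$ and length $|J|\ell_i^P$. The product of the two is at least $\theta\pi_i^P\ell_i^P$. Hence $S\ge\theta\kappa^P\Gamma\ge6M$, and Theorem 3(i) applies with $\ell=M$.

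In both cases, each player can couple her OUDs with constant sum $X^P$. The resulting F-CB strategies form an equilibrium of F-GL by Theorem 1. They are thus also an equilibrium of F-CB, which has fewer deviations.

For affine rules, case (ii) uses only Lemmas C.1, C.2, C.3 and C.4(i). The splitting in Lemma C.2 takes constant time per battlefield, since it samples from an atom and a piecewise linear density. The total time is $O(n)$. ∎

**Regularity of polynomial rules.** Fix $T>0$, and let $\phi_P(t)=f^P(a^P+t\ell^P)/T$. This is an increasing polynomial of degree at most $m$ that maps $[0,1]$ onto itself. The rescaled allocation has distribution function $\psi=\phi_{-P}^{-1}\circ\phi_P$.

Markov's inequality states that $\|R'\|_\infty\le2m^2\|R\|_\infty$ on $[0,1]$ for polynomials $R$ of degree at most $m$. Applied to $\phi_{-P}-1/2$, it gives $\phi_{-P}'\le m^2$. Applied to $\phi_P'$, whose maximum is at least $1$, it gives $\phi_P'\ge1/2$ on an interval $J$ of length $1/(4m^2)$ adjacent to a maximizer.

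For $t<t'$ in $J$, it follows that $\psi(t')-\psi(t)\ge(t'-t)/(2m^2)$. Thus $d=1/(2m^2)$ works, and $d|J|^2=1/(32m^6)$. ∎

### C.4 Proof of Corollary 1

Use the norm $\|z\|^2=\sum_iz_i^2/(q_iw_i)$, and let $N=\|T\|$. Then $\Gamma=N^2/(\kappa^A\kappa^B)$ and $\Delta=\|p\|$. By (2) and the Cauchy–Schwarz inequality, both $\kappa^BX^A$ and $\kappa^AX^B$ lie between $N^2/2$ and $N(N/2+\Delta)$. Multiplying the upper bounds gives
$$X^AX^B\le\Gamma\,(N/2+\Delta)^2.\tag{C.1}$$
The lower bounds and the formula for $T_i$ give
$$T_i+|p_i|\ \ge\ w_i\min\{\kappa^A,q_i\kappa^B\}\ \ge\ \frac{N^2}2\,w_i\min\Big\{\frac1{X^B},\frac{q_i}{X^A}\Big\}.$$
Taking norms yields $N+\Delta\ge N^2H/2$, where $H^2=\Gamma_0/(X^AX^B)$. Hence
$$N\le\frac{1+\sqrt{1+2H\Delta}}H\le\frac2H+\Delta .$$
Substituting into (C.1) proves the stated inequality. Under the two final hypotheses, each term on its right side is at most $1/(4\sqrt{w_{\max}})$. So $\Gamma\ge4w_{\max}$, and Theorem 2(i) applies. ∎

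### C.5 Proof of Theorem 4

The argument is of Shapley–Folkman type. Bichler and Ghosh (2026b) use a similar one-battlefield loss to bound best responses in the discrete game.

Player $P$ draws the refinement $(\mu_i')$ of $(F_i^P)$ from Lemma C.2, and allocates the mean of $\mu_i'$ to battlefield $i$. These means sum to $X^P$, so the strategy is feasible.

If she instead drew from the $\mu_i'$, her marginals would be $F_i^P$, and she would be guaranteed $v^P$. The two allocations differ on at most one battlefield. She is therefore guaranteed $v^P-w_{\max}$.

The same holds for her opponent, and $v^A+v^B=W$. So no deviation earns Player $P$ more than $v^P+w_{\max}$. The sampling time is that of Lemma C.2. ∎

### C.6 Proof of Proposition 2

Any family of distributions $(1-\pi_i)\delta_0+\pi_i\mathrm{Unif}[a_i,a_i+\ell_i]$, with $a_i\ge0$ and $\pi_i,\ell_i>0$, arises as the OUDs of Player A. Indeed, take
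$$w_i=a_i+\ell_i,\qquad p_i=-a_i,\qquad q_i=\frac{\ell_i}{\pi_iw_i},$$
and let the budgets be $X^P=E^P(1,1)$. Then $\kappa=(1,1)$, $T_i=\ell_i$, $\pi_i^A=\pi_i$ and $\Gamma=\sum_i\pi_i\ell_i$.

(i) Take $\mathrm{Unif}[0,1]$ twice, together with $\frac12\delta_0+\frac12\mathrm{Unif}[\frac7{12},\frac34]$. Then $w_{\max}=1$ and $\Gamma=\frac{25}{12}$. The example is modeled on the obstruction to two-point sums in Mao, Wang and Wang (2019).

A constant sum must equal $\frac43$. So $x_1+x_2$ either equals $\frac43$ or lies in $[\frac7{12},\frac34]$. If $x_1<\frac13$, the second alternative holds. If $x_1>\frac34$, the first one holds. In both events, $x_2\in[\frac14,\frac34]$. These events have total probability $\frac7{12}>\frac12$, which contradicts the uniformity of $x_2$.

(ii) Take a PARTITION instance of positive integers $k_1,\dots,k_n$. We may assume that none equals half of the total. Use the distributions
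$$\tfrac12\delta_0+\tfrac12\mathrm{Unif}\big[k_i-\tfrac1{4n},\,k_i+\tfrac1{4n}\big].$$
A constant sum must equal $\frac12\sum_ik_i$. It is also within $\frac14$ of the sum of the $k_i$ over the entered battlefields. These two numbers differ by a multiple of $\frac12$, so they are equal, and a partition exists.

Conversely, both parts of a partition have at least two elements. Enter one of the two parts, each with probability $\frac12$, and couple its uniform variables by Lemma C.3. The sum is constant.

(iii) Take $n=2$, unit values and budgets, $q_1=q_2=1$, $p=(0,-\frac12)$ and $\alpha=\frac12$. Unspent resources never help, so let the players allocate $(x,1-x)$ and $(y,1-y)$.

Player A's payoff is $(1+K(x,y))/2$. Here $K=-1$ if $x<y<x+\frac12$, $K=0$ if $y\in\{x,x+\frac12\}$, and $K=1$ otherwise. Sion and Wolfe (1957) proved that the game with kernel $K$ has lower value $\frac13$ and upper value $\frac37$.

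The lower and upper values of our game therefore differ by $\frac1{21}$. An $\varepsilon$-equilibrium would force this difference to be at most $2\varepsilon$. For larger $n$, add battlefields with $w_i=q_i=1$ and $p_i=2$, which Player A always wins. ∎

## Appendix D. Supplementary Materials for Section 6

**Proof of Proposition 3.** Take any two parameter pairs $\hat\kappa$ and $\check\kappa$. By Proposition 1, each player's distributions for $\hat\kappa$ do at least as well, net of costs, as her distributions for $\check\kappa$ in the auctions with parameter $\hat\kappa$. The same holds with the two pairs exchanged. Add these four inequalities. The gains cancel because the game is constant-sum, and we obtain
$$\sum_P\Big(\frac1{\hat\kappa^P}-\frac1{\check\kappa^P}\Big)\big(E^P(\hat\kappa)-E^P(\check\kappa)\big)\le0.\tag{D.1}$$

We now compare any trial value $t>0$ with $\kappa^B$. The function $z\mapsto E^A(z,t)$ is continuous, nondecreasing and piecewise quadratic, with at most $2n$ breakpoints. It tends to $0$ as $z\to0$, and it is constant for large $z$. By sorting the breakpoints and searching among them, we can solve $E^A(z,t)=X^A$, or find that there is no solution, in $O(n\log n)$ time.

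Suppose that a solution $z$ exists. Apply (D.1) to $(z,t)$ and $\kappa$. If $E^B(z,t)>X^B$, then $t\ge\kappa^B$. If $E^B(z,t)<X^B$, then $t\le\kappa^B$. If equality holds, then $(z,t)=\kappa$ by Theorem 1.

Suppose that no solution exists. For large $z$, we have $z>\kappa^A$ and $E^A(z,t)<X^A$. We also have $E^B(z,t)<X^B$, since $E^B(z,t)=O(1/z)$. The term $P=A$ of (D.1) is then positive, so the term $P=B$ is negative. This gives $t<\kappa^B$.

Doubling $t$ from $\delta$ and then bisecting locates $\kappa^B$ to within $\delta$, using $O(\log(2+\kappa^B/\delta))$ comparisons. Exchanging the players gives $\kappa^A$. ∎
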